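\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\hh{{\mathbb H}}
\def\cn{{\mathbb N}}
\def\ck{{\mathcal K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf P\'olya's conjecture in hyperbolic space: a uniform loss on arbitrary
domains and no loss on domains of rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}\small
\noindent{\bf Abstract}. Let $\Omega\subset\hh^n$ be an open set of finite volume.
Laptev conjectured that its Dirichlet eigenvalues satisfy
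$$\lambda_k(\Omega)\ge \frac{(n-1)^2}{4}+4\pi^2\left(\frac{k}{\omega(n)|\Omega|}\right)^{2/n}.$$
We prove this for all $\Omega$, all $k$ and all $n\ge2$, with the full spectral shift, when the
last term is multiplied by $\pi/\sqrt{12}>0.9$. We prove the conjecture itself for two classes
of domains that have one rotational symmetry and an arbitrary profile in the other $n-2$
variables. Among the domains with such a symmetry, these classes contain all convex ones if
$3\le n\le 6$, and all horospherically convex ones if $n\ge3$.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
\subsection{Weyl's law and P\'olya's conjecture in hyperbolic space}

Let $\Omega$ be an open set of finite volume $|\Omega|$ in $\rr^n$, or in the hyperbolic space
$\hh^n$ of curvature $-1$, where $n\ge 2$. Write $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$
for its Dirichlet eigenvalues, and set
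$$\mathcal N^D_\Omega(\lambda):=\#\{k:\ \lambda_k(\Omega)<\lambda\},\qquad
C_n:=\frac{\omega(n)}{(2\pi)^n},$$
where $\omega(n)$ is the volume of the Euclidean unit ball. Weyl's law says that
$\mathcal N^D_\Omega(\lambda)\sim C_n|\Omega|\lambda^{n/2}$. P\'olya's conjecture asserts that in
$\rr^n$ this asymptotic value is an upper bound for every $\lambda$.

The conjecture is known for tiling domains \cite{Po61}, for suitable products \cite{La97}, for
balls \cite{FLPS23} and, by recent work of Tang and Wang \cite{TW26}, for simply connected
planar domains. On an arbitrary domain, the inequality of Berezin \cite{Be72} and Li--Yau
\cite{LY83} gives it with an extra factor $(1+2/n)^{n/2}\ge2$. Jiang and Lin \cite{JL25} replaced
this factor by $1+\epsilon$ above an explicit threshold depending on $\epsilon$ and on the
Lipschitz domain. They also constructed irregular domains on which there is no loss.

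The spectrum of $\hh^n$ starts at $\rho^2$, where
$$\rho:=\frac{n-1}2 .$$
Laptev conjectured that P\'olya's inequality holds even after $\rho^2$ is subtracted
(see \cite{ILW24} and \cite[Conjecture 1]{DZ26}), that is,
\begin{equation}\label{conj}
\mathcal N^D_\Omega(\rho^2+s^2)\le C_n|\Omega|\,s^n,\qquad s>0,\quad\Omega\subset\hh^n .
\end{equation}
Weyl's law shows that $C_n$ cannot be decreased, and large balls show that $\rho^2$ cannot be
increased. By shrinking a domain to a point, one sees that \eqref{conj} for all $\Omega$ would
imply the Euclidean conjecture.

P\'olya's tiling argument is not available in $\hh^n$, because a fixed proportion of any large
set lies near its boundary. Strichartz \cite{St96} estimated sums of eigenvalues, and Ilyin,
Laptev and Weinmann \cite{ILW24} deduced \eqref{conj} with a larger constant from Lieb--Thirring
inequalities. The work closest to ours is that of Dai and Zhao \cite{DZ26}. They proved
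\eqref{conj} for geodesic balls. For general $\Omega$, their estimate for sums gives
\begin{equation}\label{dz}
\lambda_k(\Omega)\ge a_n+\frac n{n+2}\left(\frac k{C_n|\Omega|}\right)^{2/n},
\end{equation}
with $a_2=1/4$ and $a_n=n(n-1)/6$ for $n\ge3$. Note that $a_n<\rho^2$ when $n\ge4$.

\begin{quest}
How small a loss in \eqref{conj} can be guaranteed on every domain, and on which domains other
than balls can the loss be removed?
\end{quest}

We give partial answers to both parts. We do not prove \eqref{conj}, or the Euclidean conjecture,
for arbitrary domains.

\subsection{The conjecture up to a uniform loss}

Our first result needs neither regularity of $\Omega$ nor a threshold on the eigenvalue.

\begin{thm}\label{main-loss}
Let $\Omega\subset\hh^n$ be an open set of finite volume, $n\ge2$. Then for all $s>0$,
$$\mathcal N^D_\Omega(\rho^2+s^2)\le \theta_nC_n|\Omega|\,s^n,\qquad
\theta_n:=\frac{2\,\omega(n-1)}{\omega(n)\sqrt{n+1}}\left(1+\frac1n\right)^{n/2}
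\le\sqrt{\frac{2e}{\pi}}<1.32 .$$
\end{thm}

\begin{cor}\label{cor-loss}
Under the same assumptions, for all $k\in\cn$,
$$\lambda_k(\Omega)\ge\frac{(n-1)^2}4+\frac{\pi}{\sqrt{12}}\left(\frac k{C_n|\Omega|}\right)^{2/n}.$$
\end{cor}

Here $\pi/\sqrt{12}=0.906\ldots$, whereas the factor in \eqref{dz} is $1/2$ for $n=2$ and $3/5$
for $n=3$. The sharper factor $\theta_n^{-2/n}$ given by Theorem \ref{main-loss} exceeds
$n/(n+2)$ in every dimension.

\subsection{Domains without loss and concrete examples}

Let $n\ge 3$. By an \emph{axis} we mean a totally geodesic copy of $\hh^{n-2}$ in $\hh^n$. The
rotations about an axis form a circle group. We use two coordinate systems adapted to it.
The first is the half-space model
\begin{equation}\label{horo}
\hh^n=\rr^2\times\rr^{n-2}_+,\qquad ds^2=z^{-2}\left(|dx|^2+|dy|^2\right).
\end{equation}
Here and below $\rr^m_+=\rr^{m-1}\times(0,\infty)$, and $z$ is the last coordinate.
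The second is given by Fermi coordinates,
\begin{equation}\label{fermi}
\hh^n=\hh^2\times\hh^{n-2},\qquad ds^2=dr^2+\sinh^2r\,d\vartheta^2+\cosh^2r\,ds^2_{\hh^{n-2}} .
\end{equation}
In both cases we denote points by $(x,y)$, and we let $r(x)$ be the distance from $x$ to the
origin of the first factor. The axis is $\{r(x)=0\}$.

\begin{defn}[Filled domains]\label{filled}
Let $\Sigma$ be $\rr^2$ or $\hh^2$, and let $Y$ be a manifold. An open set
$\Omega\subset\Sigma\times Y$ is \emph{filled} if $(x,y)\in\Omega$ and $r(x')\le r(x)$ imply
$(x',y)\in\Omega$. An open subset of $\hh^n$ is \emph{horospherically filled}, respectively
\emph{geodesically filled}, if after an isometry it is filled in the coordinates \eqref{horo},
respectively \eqref{fermi}.
\end{defn}

\begin{thm}\label{main-exact}
Let $\Omega\subset\hh^n$ be an open set of finite volume. Suppose that either

(i) $n\ge3$ and $\Omega$ is horospherically filled, or

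(ii) $3\le n\le6$ and $\Omega$ is geodesically filled.

\noindent Then \eqref{conj} holds. Equivalently, for all $k\in\cn$,
$$\lambda_k(\Omega)\ge\frac{(n-1)^2}4+\left(\frac k{C_n|\Omega|}\right)^{2/n}.$$
\end{thm}

Recall that an open set is horospherically convex if it is the interior of an intersection of
closed horoballs.

\begin{cor}\label{cor-convex}
Let $\Omega\subset\hh^n$ be an open set of finite volume that is invariant under the rotations
about some axis. Then \eqref{conj} holds if $\Omega$ is convex and $3\le n\le6$, or if $\Omega$
is horospherically convex and $n\ge3$.
\end{cor}

\begin{rem}\rm
(i) The filled domains are the sets $\{r(x)<R(y)\}$ with $R$ an arbitrary lower semicontinuous
function. Their boundaries may be very rough, and in general the eigenvalue problem does not
reduce to ordinary differential equations.

(ii) Corollary \ref{cor-convex} covers every convex solid of revolution in $\hh^3$. It also covers
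geodesic balls for all $n\ge3$. For balls, \cite{DZ26} proves in addition strictness and a
remainder term.

(iii) The restriction $n\le6$ enters only through \eqref{ids} below. We have not been able to
remove it.
\end{rem}

\subsection{Our method and plan of the paper}

We single out one variable for Theorem \ref{main-loss}, and two for Theorem \ref{main-exact}. In
the other variables we majorize the quadratic form by a positive kernel that does not depend on
$\Omega$, as in Berezin's argument \cite{Be72}. This kernel is then treated as an operator-valued
potential, in the spirit of \cite{La97,LW00}.

Section 2 constructs the majorant. The natural candidate is a function of the Laplacian on
$\hh^m$, but its diagonal is too large when $m\ge4$. This is the reason for the smaller shift
in \eqref{dz}; see \cite{DZ26}. We use instead a majorant that is invariant only under the
isometries fixing a point at infinity.

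Section 3 proves Theorem \ref{main-loss}. We count negative directions by the eigenphases of a
monotone path of unitary matrices whose generator has an explicit trace. This counting principle
is taken from Tang and Wang \cite{TW26}, who apply it to a different unitary family.

Section 4 proves Theorem \ref{main-exact}. We treat the angular momentum $\nu$ as a spectral
parameter, as is done for radial potentials in \cite{GGM78,CKMW03} and for the disk in
\cite{Ba26}. The key point is that, on a filled domain, a matrix Jost function is a contraction
for $\re\nu>-1/2$. The half unit to the left of $\nu=0$ pays exactly for rounding $\nu$ to an
integer.

We end with some notation. Put
\begin{equation}\label{Lm}
L_m:=\frac1{(2\pi)^m}\int_{\rr^m}(1-|\xi|^2)_+\,d\xi=\frac{2\,C_m}{m+2},
\qquad\text{so that}\qquad C_{m+2}=\frac{L_m}{4\pi}.
\end{equation}
The \emph{index} of a Hermitian form is the supremum of the dimensions of the subspaces on which
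it is negative definite. Substitute $f=z^{(n-2)/2}u$ in the Rayleigh quotient of the half-space
model. The variational principle then shows that $\mathcal N^D_\Omega(\rho^2+s^2)$ is the index of
\begin{equation}\label{form}
\int_{\rr^n_+}\left(|\nabla u|^2-\frac{s^2+1/4}{z^2}|u|^2\right),\qquad u\in C_c^\infty(\Omega),
\end{equation}
where the gradient and the measure are Euclidean. Also $|\Omega|=\int_\Omega z^{-n}$.
All Hilbert spaces are complex and separable.

\section{A positive majorant with the Euclidean diagonal}

The goal of this section is the following statement.

\begin{prop}\label{majorant}
Let $m\ge1$ and $\sigma>0$. There are a Hilbert space $\ck$ and a measurable map
$b:\rr^m_+\to\ck$ such that $\|b(y)\|^2\le L_m\sigma^{m+2}z^{-m-2}$ and
\begin{equation}\label{maj}
\int_{\rr^m_+}\left(\frac{\sigma^2+1/4}{z^2}|f|^2-|\nabla f|^2\right)dy
\le\left\|\int_{\rr^m_+}f\,b\,dy\right\|^2,\qquad f\in C_c^\infty(\rr^m_+).
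\end{equation}
\end{prop}

We use two classical facts. The first is the trace inequality of Lieb and Thirring
\cite{LT76,Ar90}: for bounded operators $S,T\ge0$ and $p\ge1$,
\begin{equation}\label{LT}
\tr(STS)^p\le\tr(S^pT^pS^p).
\end{equation}
The second is the Kontorovich--Lebedev transform, which diagonalizes $H=-\partial_t^2+e^{2t}$ on
$L^2(\rr)$. For $\varphi$ bounded and compactly supported, $\varphi(H)$ has the kernel
$$\frac2{\pi^2}\int_0^\infty\varphi(\tau^2)K_{i\tau}(e^t)K_{i\tau}(e^{t'})\,\tau\sinh(\pi\tau)\,d\tau .$$
By \cite[6.576.4]{GR},
$$\int_0^\infty K_{i\tau}(r)^2dr=\frac{\pi^2}{4\cosh\pi\tau},\qquad
\int_0^\infty rK_{i\tau}(r)^2dr=\frac{\pi\tau}{2\sinh\pi\tau}.$$
Hence, for $\varphi\ge0$,
\begin{align}
\int_\rr e^{t}\,\varphi(H)(t,t)\,dt&=\frac12\int_0^\infty\varphi(\tau^2)\,\tau\tanh(\pi\tau)\,d\tau,
\label{KL1}\\
\int_\rr e^{2t}\,\varphi(H)(t,t)\,dt&=\frac1\pi\int_0^\infty\varphi(\tau^2)\,\tau^2\,d\tau .
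\label{KL2}
\end{align}

\begin{lem}\label{onedim}
Let $a\in\cn$, $\sigma>0$ and
$$I_a:=\frac1{2\pi}\int_\rr\int_0^\infty r^{a-1}(\sigma^2-p^2-r^2)_+\,dr\,dp
=\frac2{\pi a(a+2)}\int_0^\sigma(\sigma^2-p^2)^{\frac a2+1}dp .$$
There are a Hilbert space $\ck_0$ and a measurable map $\beta:\rr\to\ck_0$ such that
$\int e^{at}\|\beta(t)\|^2dt\le I_a$ and
\begin{equation}\label{maj1}
\int_\rr\left((\sigma^2-e^{2t})|v|^2-|v'|^2\right)dt\le\left\|\int_\rr v\,\beta\,dt\right\|^2,
\qquad v\in C_c^\infty(\rr).
\end{equation}
\end{lem}

\begin{proof}
If $a=1$, let $\beta(t)\in L^2(\rr)$ be the kernel of $(\sigma^2-H)_+^{1/2}$ with one variable
fixed at $t$. Then \eqref{maj1} says that $\sigma^2-H\le(\sigma^2-H)_+$. The bound on $\beta$
follows from \eqref{KL1}, since $I_1=\frac12\int_0^\sigma(\sigma^2-\tau^2)\tau\,d\tau$.

Now let $a\ge2$. For $\eta,\mu>0$, let $N(\eta,\mu)$ be the index on $C_c^\infty(\rr)$ of
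$$\int_\rr\left(|v'|^2+(\eta^2e^{2t}+\mu e^{-at}-\sigma^2)|v|^2\right)dt .$$
A translation in $t$ shows that $N(1,\mu)=N(\mu^{1/a},1)$.

{\bf Step 1}. We claim that $\int_0^\infty N(1,\mu)\,d\mu\le I_a$. Put
$$H_a=-\partial_t^2+e^{-at},\qquad T=(\sigma^2-H_a)_+,\qquad S=e^{-t}\mathbf 1_{[-M,M]}.$$
Let $N_M(\eta)$ be the index of the form defining $N(\eta,1)$, restricted to $C_c^\infty(-M,M)$.
If this form is negative at $v\in C_c^\infty(-M,M)$, then $\phi=e^tv$ satisfies
$\langle STS\phi,\phi\rangle>\eta^2\|\phi\|^2$. So $STS$ has at least $N_M(\eta)$ eigenvalues
larger than $\eta^2$. By \eqref{LT} with $p=a/2$,
$$\int_0^\infty N_M(\mu^{1/a})\,d\mu\le\tr(STS)^{a/2}\le\int_\rr e^{-at}\,T^{a/2}(t,t)\,dt .$$
The substitution $t'=-\frac a2t+\log\frac2a$ turns $H_a$ into $\frac{a^2}4H$ and $e^{-at}$ into
$\frac{a^2}4e^{2t'}$. By \eqref{KL2}, the last integral therefore equals
$$\frac2{\pi a}\int_0^\sigma\tau^2(\sigma^2-\tau^2)^{a/2}\,d\tau,$$
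which is $I_a$ after an integration by parts. The claim follows by monotone convergence as
$M\to\infty$.

{\bf Step 2}. The operator $e^{at}(H-\sigma^2)$ on $C_c^\infty(\rr)$ is symmetric and bounded
below in $L^2(\rr,e^{-at}dt)$. For its Friedrichs extension, the spectral subspace of
$(-\infty,-\mu)$ has dimension $N(1,\mu)$. By Step 1, the negative spectrum thus consists of
eigenvalues $-\mu_j$ with $\sum_j\mu_j\le I_a$. Let $\phi_j$ be corresponding real orthonormal
eigenfunctions, and set
$$\beta(t)=\left(\sqrt{\mu_j}\,e^{-at}\phi_j(t)\right)_j\in\ell^2 .$$
The spectral theorem gives \eqref{maj1}, and $\int e^{at}\|\beta\|^2dt=\sum_j\mu_j\le I_a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{majorant}]
Write $y=(y',z)$, $z=e^t$ and $f=z^{1/2}v$. The left side of \eqref{maj} becomes
$$\iint\left(\sigma^2|v|^2-|\partial_tv|^2-e^{2t}|\nabla_{y'}v|^2\right)dt\,dy' .$$
If $m=1$, take $\ck=L^2(\rr)$ and $b(z)(p)=(2\pi)^{-1/2}(\sigma^2-p^2)_+^{1/2}z^{-3/2-ip}$. Both
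assertions follow from Plancherel's theorem and \eqref{Lm}.

If $m\ge2$, apply Lemma \ref{onedim} with $a=m-1$. Take $\ck=L^2(\rr^a;\ck_0)$ and
$$b(y)(\eta)=(2\pi)^{-a/2}z^{-3/2}e^{-i\eta\cdot y'}\beta(\log(z|\eta|)).$$
In polar coordinates,
$$\|b(y)\|^2=\frac{a\,\omega(a)}{(2\pi)^a}\,z^{-a-3}\int_\rr e^{at}\|\beta(t)\|^2dt
\le L_m\sigma^{m+2}z^{-m-2}.$$
Let $\hat v$ be the unitary Fourier transform of $v$ in $y'$. Then
$$\left(\int f\,b\,dy\right)(\eta)=\int_\rr\hat v(\eta,t)\,\beta(t+\log|\eta|)\,dt .$$
For each $\eta\ne0$, apply \eqref{maj1} to $t\mapsto\hat v(\eta,t-\log|\eta|)$. Integration in
$\eta$ gives \eqref{maj}.
\end{proof}

\section{The uniform estimate on arbitrary domains}

We begin with an index bound that is valid on every open set.

\begin{prop}\label{sweep}
Let $Y\subset\rr^m$ and $\Omega\subset\rr\times Y$ be open. Let $q:Y\to\rr$ be continuous, let
$g:Y\to\ck$ be measurable and locally bounded, and put $Gf=\int_Yf\,g\,dy$. The index on
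$C_c^\infty(\Omega)$ of
\begin{equation}\label{model}
\int_\rr\left(\|\partial_tu\|_{L^2(Y)}^2+\|qu\|_{L^2(Y)}^2-2\re\langle Gu,G(qu)\rangle\right)dt
\end{equation}
is at most $\frac1\pi\int_\Omega\|g(y)\|^2\,dt\,dy$.
\end{prop}

\begin{proof}
Let $E\ne\{0\}$ be a finite-dimensional subspace on which \eqref{model} is negative definite.

{\bf Step 1. Reductions}. After shrinking and translating $\Omega$, we may assume that it is
relatively compact in $(0,\ell)\times Y$. We may also assume that $\dim\ck<\infty$. Indeed,
composing $g$ with a suitable orthogonal projection of finite rank keeps the form negative
definite on $E$, and does not increase $\|g\|$.

Let $\Omega_t$ be the slice of $\Omega$ at $t$, and let $A(t)$ be the restriction of $G$ to
$L^2(\Omega_t)$. Put $\mathcal H(t)=A(t)A(t)^*\ge0$. Then
$$\int_0^\ell\tr\mathcal H(t)\,dt=\int_\Omega\|g\|^2=:\Theta .$$
Replacing $\ck$ by the range of $\int_0^\ell\mathcal H\,dt$, we may assume that this matrix is
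positive definite.

{\bf Step 2. An eigenvalue problem}. For $w\in L^2(\Omega)$ put
$$Jw=\int_0^\ell Aw\,dt,\qquad (Tw)(t)=A(t)^*\int_0^tAw\,dt' .$$
The operator $T$ is Hilbert--Schmidt, and $J^*$ is injective. Let $0\ne u\in E$ and
$w=\partial_tu$. Then $\int_0^tAw\,dt'=Gu(t,\cdot)$. Hence $Jw=0$, and the negativity of
\eqref{model} reads
$$\|w\|^2<2\re\langle Tw,qu\rangle-\|qu\|^2\le\|Tw\|^2 .$$
So the compression of $T^*T$ to $\ker J$ has at least $\dim E$ eigenvalues of the form
$\lambda^{-2}$ with $0<\lambda<1$, counted with multiplicity.

Let $w$ be an eigenvector for such a $\lambda$. Then $w=\lambda^2T^*Tw+\lambda J^*c$ for a unique
$c\in\ck$. Define
$$\xi(t)=\int_0^tAw\,dt',\qquad\eta(t)=c+\lambda\int_t^\ell\mathcal H\xi\,dt' .$$
Then $w=\lambda A^*\eta$, $\xi(0)=\xi(\ell)=0$, and
$$(\eta\pm i\xi)'=\pm i\lambda\mathcal H\,(\eta\pm i\xi).$$
Let $U_\lambda$ be the unitary solution of $U_\lambda'=i\lambda\mathcal HU_\lambda$ with
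$U_\lambda(0)=I$, and put $V_\lambda=U_{-\lambda}(\ell)^{-1}U_\lambda(\ell)$. We obtain
$V_\lambda\eta(0)=\eta(0)$. The linear map $w\mapsto\eta(0)$ is injective, by uniqueness for the
differential equation. Therefore
\begin{equation}\label{cross}
\dim E\le\sum_{0<\lambda<1}\dim\ker(V_\lambda-I).
\end{equation}

{\bf Step 3. Counting the crossings}. Duhamel's formula gives
$$\partial_\lambda V_\lambda=i\left(S_{-\lambda}V_\lambda+V_\lambda S_\lambda\right),\qquad
S_\lambda=\int_0^\ell U_\lambda^*\mathcal HU_\lambda\,dt,\qquad \tr S_\lambda=\Theta .$$
The matrix $S_\lambda$ is positive definite. Indeed, $S_\lambda e=0$ forces
$\mathcal HU_\lambda e=0$ almost everywhere. Then $U_\lambda e\equiv e$ and $\mathcal He=0$, so
$e=0$.

The family $V_\lambda$ is analytic and unitary for real $\lambda$. Its eigenvalues and
eigenprojections can therefore be chosen analytic in $\lambda$ \cite[Theorem II.1.10]{Ka}. Write
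the eigenvalues as $e^{i\phi_j(\lambda)}$ with $\phi_j(0)=0$. Then
$\phi_j'=\langle(S_\lambda+S_{-\lambda})e_j,e_j\rangle$ for an orthonormal basis of eigenvectors
$e_j$. Thus each $\phi_j$ is strictly increasing, and $\sum_j\phi_j(1)=2\Theta$. The right side of
\eqref{cross} is consequently at most $\sum_j\phi_j(1)/(2\pi)=\Theta/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-loss}]
Write $\rr^n_+=\rr\times Y$ with $Y=\rr^{n-1}_+$. Let $\alpha>0$ and $q=\alpha/z$. Take $b$ from
Proposition \ref{majorant} with $m=n-1$ and $\sigma^2=s^2+\alpha^2$. Define
$g:Y\to L^2((0,\infty);\ck)$ by $g(y)(\tau)=e^{-\tau q(y)}b(y)$. For $f\in C_c^\infty(Y)$,
$$2\re\langle Gf,G(qf)\rangle
=-\int_0^\infty\frac d{d\tau}\left\|\int_Yfe^{-\tau q}\,b\,dy\right\|^2d\tau
=\left\|\int_Yf\,b\,dy\right\|^2 .$$
By \eqref{maj}, the form \eqref{model} is thus bounded above by the form \eqref{form}. Moreover,
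$$\|g\|^2=\frac{\|b\|^2}{2q}\le\frac{L_{n-1}\sigma^{n+1}}{2\alpha}\,z^{-n}.$$
Proposition \ref{sweep} now yields
$$\mathcal N^D_\Omega(\rho^2+s^2)\le\frac{L_{n-1}(s^2+\alpha^2)^{(n+1)/2}}{2\pi\alpha}\,|\Omega| .$$
For $\alpha=s/\sqrt n$, the right side equals $\theta_nC_n|\Omega|s^n$. Finally,
$\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$ gives $\omega(n-1)/\omega(n)\le\sqrt{(n+1)/(2\pi)}$, and
hence $\theta_n\le\sqrt{2e/\pi}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-loss}]
Letting $\rho^2+s^2$ decrease to $\lambda_k(\Omega)$, we get
$$\lambda_k(\Omega)-\rho^2\ge\theta_n^{-2/n}\left(\frac{k}{C_n|\Omega|}\right)^{2/n}.$$
It remains to check that $\theta_n^{2/n}\le\theta_2=\sqrt{12}/\pi=1.1026\ldots$. Direct computation
gives $\theta_3^{2/3}=(4/3)^{1/3}<1.101$, $\theta_4^{1/2}<1.09$ and $\theta_5^{2/5}<1.08$. For
$n\ge6$ we have $\theta_n^{2/n}\le(2e/\pi)^{1/6}<1.1$.
\end{proof}

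\section{The conjecture on filled domains}

We treat the two cases together. Let $\Sigma$ carry the metric $dr^2+h(r)^2d\vartheta^2$, where
$$\begin{array}{llll}
\Sigma=\rr^2:\quad & h=r,\quad & t=\log r,\quad & \varepsilon=0,\\[2pt]
\Sigma=\hh^2:\quad & h=\sinh r,\quad & t=\log\tanh(r/2),\quad & \varepsilon=1/4 .
\end{array}$$
In both cases $dt=dr/h$. A prime denotes $d/dr$ and a dot denotes $d/dt$. Throughout this section
$\zeta=\nu+\frac12$. For any matrix function $B$, the substitution $v=\sqrt h\,u$ gives the
equivalence
\begin{equation}\label{liouville}
\ddot u=\left(\nu^2-\varepsilon h^2-h^2B\right)u
\quad\Longleftrightarrow\quad
v''=\left(\frac{\zeta(\zeta-1)}{h^2}-B\right)v .
\end{equation}

\subsection{The free radial solution}

\begin{lem}\label{free}
For $\re\zeta>0$, the equation $\psi''=\zeta(\zeta-1)h^{-2}\psi$ on $(0,\infty)$ has a solution
$\psi_\zeta=\sqrt h\,e^{\nu t}F_\zeta$ that is holomorphic in $\zeta$ and has the following
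properties.

(i) $F_\zeta=1+O(r^2)$ and $\dot F_\zeta=O(r^2)$ as $r\to0$.

(ii) $F_\zeta\to1$ and $\dot F_\zeta\to0$ as $\re\zeta\to\infty$, uniformly for bounded $r$.

(iii) $\psi_\zeta$ has no zeros, and $\chi_\zeta:=\psi_\zeta'/\psi_\zeta$ has positive real part.
In particular, $|\psi_\zeta|$ is increasing.
\end{lem}

\begin{proof}
If $\Sigma=\rr^2$, take $\psi_\zeta=r^\zeta$. If $\Sigma=\hh^2$, let $F=F_\zeta$ solve
$$F(t)=1-\frac14\int_{-\infty}^tk(t-t')\,h^2F\,dt',\qquad k(x)=\int_0^xe^{-2\nu x'}dx' .$$
For $\re\nu>-1/2$ and $x\ge0$, both $|k(x)|$ and $|e^{-2\nu x}|$ are at most $e^x$. Also
$h^2\le Ce^{2t}$ for bounded $r$. So the $j$-th term of the Neumann series is bounded by
$C^je^{2jt}/j!$. This gives existence, holomorphy and (i). When $\re\nu>0$ we have
$|k|\le1/(2\re\nu)$ and $\int_0^\infty|e^{-2\nu x}|\,dx=1/(2\re\nu)$, which gives (ii). The
equation for $\psi_\zeta$ is \eqref{liouville} with $B=0$.

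To prove (iii), put $c=\coth r>1$ and $\phi=\psi_{\zeta+1}'+\zeta c\,\psi_{\zeta+1}$. Using
$c'=-h^{-2}=1-c^2$, we find
$$\phi'=\zeta c\,\phi-\zeta^2\psi_{\zeta+1},\qquad\phi''=\zeta(\zeta-1)h^{-2}\phi .$$
By (i), $\phi$ differs from a nonzero multiple of $\psi_\zeta$ by $O(r^{\re\zeta+2})$. The indicial
roots at $r=0$ are $\zeta$ and $1-\zeta$, and both have real part less than $\re\zeta+2$. Hence
the difference vanishes.

Fix $r$, and suppose that $\psi_{\zeta+1}(r)\ne0$ and $\re\chi_{\zeta+1}(r)>0$. Then
$\phi=(\chi_{\zeta+1}+\zeta c)\psi_{\zeta+1}$ does not vanish at $r$, and
$$\chi_\zeta=\zeta c-\frac{\zeta^2}{\chi_{\zeta+1}+\zeta c}
=\zeta\left(c-\frac1c\right)+\frac1{c^2}\left(\frac1{\zeta c}+\frac1{\chi_{\zeta+1}}\right)^{-1}$$
has positive real part. Thus (iii) at the point $r$ passes from $\zeta+1$ to $\zeta$. Since
$h\chi_\zeta=\nu+h'/2+\dot F_\zeta/F_\zeta$, part (ii) shows that (iii) holds at $r$ for $\zeta+j$
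when $j\in\cn$ is large. Downward induction on $j$ finishes the proof.
\end{proof}

\subsection{Finitely many concentric disks}

Write $D_R=\{x\in\Sigma:\ r(x)<R\}$.

\begin{prop}\label{disks}
Let $R_1,\dots,R_M>0$. Let $B(r)$, $r\ge0$, be a locally Lipschitz family of Hermitian
$M\times M$ matrices with $B\ge0$ and $B'\ge0$. The index of
\begin{equation}\label{diskform}
\int_\Sigma\left(|\nabla u|^2-\varepsilon|u|^2-\langle B(r)u,u\rangle\right),\qquad
u\in\bigoplus_{j=1}^MH^1_0(D_{R_j}),
\end{equation}
is at most
$$W:=\frac1{4\pi}\sum_{j=1}^M\int_{D_{R_j}}B_{jj}=\frac12\sum_{j=1}^M\int_0^{R_j}B_{jj}\,h\,dr .$$
\end{prop}

\begin{proof}
{\bf Step 1. Angular momenta}. Let $\mathcal L$ be the self-adjoint operator in
$\bigoplus_jL^2((-\infty,t(R_j)),dt)$ with the form
$$\int\left(|\dot u|^2-\varepsilon h^2|u|^2-h^2\langle Bu,u\rangle\right)dt,\qquad
u\in\bigoplus_jH^1_0(-\infty,t(R_j)).$$
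Its potential is bounded and decays at $-\infty$. So its negative spectrum consists of
eigenvalues $-\nu_i^2$, with $\nu_i>0$, which we repeat according to multiplicity. Functions
vanishing near the origin are dense in $H_0^1(D_{R_j})$. On the mode $e^{il\vartheta}$, the form
\eqref{diskform} is a positive multiple of that of $\mathcal L+l^2$. Its index is therefore
\begin{equation}\label{round}
\sum_i\#\{l\in\mathbb Z:\ |l|<\nu_i\}\le\sum_i(2\nu_i+1)=2\sum_i\zeta_i,
\qquad\zeta_i:=\nu_i+\tfrac12 .
\end{equation}

{\bf Step 2. A contractive Jost function}. Let $R=\max_jR_j$, and let $P(r)$ be the diagonal matrix
with entries $\mathbf 1_{\{r<R_j\}}$. For $\re\zeta>0$, let the $M\times M$ matrices $X,Z$ solve
\begin{equation}\label{system}
X'=2\chi_\zeta X-PZ,\qquad Z'=PBX,\qquad X(R)=0,\quad Z(R)=I
\end{equation}
on $(0,R]$. Equivalently,
\begin{equation}\label{volterra}
X(r)=\int_r^R\frac{\psi_\zeta(r)^2}{\psi_\zeta(r')^2}\,P(r')Z(r')\,dr',\qquad
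Z(r)=I-\int_r^RPBX\,dr' .
\end{equation}
By Lemma \ref{free}(iii), the quotient in \eqref{volterra} has modulus at most one. The Neumann
series thus converges uniformly in $r$ and $\zeta$. It follows that $Z(0):=\lim_{r\to0}Z(r)$
exists, and that $\Phi(\zeta):=\det Z(0)$ is holomorphic for $\re\zeta>0$. By \eqref{system},
$$(Z^*Z+X^*BX)'=4(\re\chi_\zeta)\,X^*BX+X^*B'X\ge0 .$$
Since $Z^*Z+X^*BX=I$ at $r=R$, we conclude that
\begin{equation}\label{schur}
\|Z(r)\|\le1\quad(0<r\le R),\qquad|\Phi(\zeta)|\le1\quad(\re\zeta>0).
\end{equation}

{\bf Step 3. The zeros}. Let $u$ be an eigenfunction of $\mathcal L$ with eigenvalue $-\nu^2$,
where $\nu>0$, and put $v=\sqrt h\,u$. For $r<R_j$ define
$$\xi_j=\psi_\zeta v_j,\qquad\eta_j=\psi_\zeta'v_j-\psi_\zeta v_j' .$$
For $r\ge R_j$ put $\xi_j=0$ and $\eta_j=\eta_j(R_j-)$. These functions are continuous because
$v_j(R_j)=0$. By \eqref{liouville}, the pair $(\xi,\eta)$ solves the differential equations in
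\eqref{system}. Hence $(\xi,\eta)=(Xe,Ze)$ with $e=\eta(R)$, and the linear map $u\mapsto e$ is
injective.

Near $r=0$, $\eta$ is the Wronskian, in the variable $t$, of $u$ and $e^{\nu t}F_\zeta$. Both
functions tend to zero, together with their first derivatives, as $t\to-\infty$. So $Z(0)e=0$.
Consequently $\Phi$ vanishes at $\nu+\frac12$, to an order at least the multiplicity of $-\nu^2$.

{\bf Step 4. The behavior at infinity}. Let $\zeta\to+\infty$ along the real axis. In the
variable $t$, the first equation of \eqref{volterra} reads
$$X(t)=h(t)\int_t^{t(R)}e^{-2\nu(t'-t)}\frac{F_\zeta(t)^2}{F_\zeta(t')^2}\,P(t')Z(t')\,dt' .$$
By \eqref{schur} and Lemma \ref{free}(ii), $X=O(1/\zeta)$ uniformly on $(0,R]$. Hence $Z\to I$
uniformly, and then $2\zeta X\to hP$ pointwise. Dominated convergence gives
$$Z(0)=I-\frac1{2\zeta}\int_0^RPBP\,h\,dr+o(1/\zeta),\qquad
\Phi(\zeta)=1-\frac W\zeta+o(1/\zeta).$$
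On the other hand, take any finitely many $\zeta_1,\dots,\zeta_p$ from \eqref{round}. By
\eqref{schur}, Step 3 and the Schwarz lemma in the half-plane,
$$|\Phi(\zeta)|\le\prod_{i=1}^p\left|\frac{\zeta-\zeta_i}{\zeta+\zeta_i}\right|
=1-\frac2\zeta\sum_{i=1}^p\zeta_i+O(\zeta^{-2}).$$
Comparing the two expansions, we get $2\sum_i\zeta_i\le W$. Together with \eqref{round}, this
proves the proposition.
\end{proof}

\subsection{Passage to filled domains}

\begin{prop}\label{continuum}
Let $Y$ be a Riemannian manifold and let $\Omega\subset\Sigma\times Y$ be filled. Let
$(r,y)\mapsto b_r(y)\in\ck$ be Borel measurable and locally bounded on $[0,\infty)\times Y$, and
put $B_r[f]=\|\int_Yf\,b_r\,dy\|^2$. Suppose that $r\mapsto B_r[f]$ is nondecreasing and locally
Lipschitz for every compactly supported $f\in L^2(Y)$. Then the index on $C_c^\infty(\Omega)$ of
\begin{equation}\label{contform}
\int_\Sigma\left(\|\nabla_xu\|^2_{L^2(Y)}-\varepsilon\|u\|^2_{L^2(Y)}-B_{r(x)}[u(x,\cdot)]\right)dx
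\end{equation}
is at most $\frac1{4\pi}\int_\Omega\|b_{r(x)}(y)\|^2\,dx\,dy$.
\end{prop}

\begin{proof}
Let $E$ be a finite-dimensional subspace on which \eqref{contform} is negative definite. Let
$K_0\subset\Omega$ be a compact set containing the supports of its elements. Since $\Omega$ is
filled, the compact set
$$K=\{(x',y):\ r(x')\le r(x)\ \text{for some}\ (x,y)\in K_0\}$$
lies in $\Omega$. So does its $3\delta$-neighborhood, for all small $\delta>0$.

Up to a null set, split the projection of $K$ to $Y$ into Borel sets $Y_1,\dots,Y_M$ of positive
measure and diameter less than $\delta$. Put
$$R_j=\delta+\sup\{r(x):\ (x,y)\in K,\ y\in Y_j\},\qquad e_j=|Y_j|^{-1/2}\mathbf 1_{Y_j}.$$
Then $D_{R_j}\times Y_j\subset\Omega$. For $u\in E$, the functions
$u_j(x)=\langle u(x,\cdot),e_j\rangle$ belong to $C_c^\infty(D_{R_j})$.

As $\delta\to0$, we have $\sum_ju_je_j\to u$ in $H^1(\Sigma;L^2(Y))$, with supports in a fixed
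compact set. On such functions the form \eqref{contform} is continuous. Let $B(r)$ be the matrix
of $B_r$ in the orthonormal system $(e_j)$. For small $\delta$, the form \eqref{diskform}
therefore has index at least $\dim E$. By the Cauchy--Schwarz inequality,
$B_{jj}(r)\le\int_{Y_j}\|b_r\|^2dy$. The conclusion now follows from Proposition \ref{disks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-exact}]
Put $m=n-2$.

(i) Take $\Sigma=\rr^2$ and $Y=\rr^m_+$, with the Euclidean metrics. Let $b_r=b$ be given by
Proposition \ref{majorant} with $\sigma=s$. By \eqref{maj}, the form \eqref{contform} is bounded
above by \eqref{form}. Proposition \ref{continuum} and \eqref{Lm} give
$$\mathcal N^D_\Omega(\rho^2+s^2)\le\frac{L_ms^n}{4\pi}\int_\Omega z^{-n}\,dx\,dy=C_n|\Omega|s^n .$$

(ii) Take $\Sigma=\hh^2$ and $Y=\hh^m$, where $\hh^1=\rr$. In the coordinates \eqref{fermi}, the
volume element of $\hh^n$ is $\cosh^mr\,dx\,dy$. For $f\in C_c^\infty(\Omega)$ put
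$u=f\cosh^{m/2}r$. We have
$$\frac{\Delta_\Sigma\cosh^{m/2}r}{\cosh^{m/2}r}=\rho^2-\frac14-\frac{m(m-2)}{4\cosh^2r}.$$
Set $\mathcal T=-\Delta_Y-\frac{m(m-2)}4$. An integration by parts gives
\begin{equation}\label{fermiform}
\int_{\hh^n}\left(|\nabla f|^2-(\rho^2+s^2)|f|^2\right)
=\int_\Sigma\left(\|\nabla_xu\|^2-\frac14\|u\|^2
-\Big\langle\Big(s^2-\frac{\mathcal T}{\cosh^2r}\Big)u,u\Big\rangle\right)dx .
\end{equation}
The spectrum of $-\Delta_Y$ is parametrized by $\frac{(m-1)^2}4+\tau^2$, $\tau\ge0$, so that of
$\mathcal T$ is parametrized by $\frac14+\tau^2$. By the Plancherel formula on $\hh^m$ (see
\cite[Section 5]{St96}),
$$\varphi(\mathcal T)(y,y)=mC_m\int_0^\infty\varphi(\tfrac14+\tau^2)\,p_m(\tau)\,d\tau,$$
where
$$p_1=1,\qquad p_2=\tau\tanh\pi\tau,\qquad p_3=\tau^2,\qquad
p_4=\tau(\tfrac14+\tau^2)\tanh\pi\tau .$$
In each of these cases $p_m\le\tau(\frac14+\tau^2)^{(m-2)/2}$ or $p_m\le\tau^{m-1}$. Hence the
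spectral function satisfies
\begin{equation}\label{ids}
\mathbf 1_{[0,\Lambda]}(\mathcal T)(y,y)\le C_m\Lambda^{m/2},\qquad\Lambda>0,\quad1\le m\le4 .
\end{equation}

Let $b_r(y)\in L^2(Y)$ be the kernel of $(s^2-\mathcal T/\cosh^2r)_+^{1/2}$ with one variable
fixed at $y$. Then $B_r$ is the form of $(s^2-\mathcal T/\cosh^2r)_+$. Since $\mathcal T\ge0$, this
operator is nondecreasing in $r$, and it is Lipschitz in $r$ with constant $2s^2$. Integration of
\eqref{ids} gives
$$\|b_r(y)\|^2\le L_ms^{m+2}\cosh^mr .$$
The form \eqref{contform} is bounded above by \eqref{fermiform}. So Proposition \ref{continuum}
and \eqref{Lm} give
$$\mathcal N^D_\Omega(\rho^2+s^2)\le\frac{L_ms^n}{4\pi}\int_\Omega\cosh^mr\,dx\,dy=C_n|\Omega|s^n .$$

In both cases, the bound on $\lambda_k(\Omega)$ follows by letting $\rho^2+s^2$ decrease to
$\lambda_k(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-convex}]
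The planes $\hh^2\times\{y\}$ in \eqref{fermi} are totally geodesic. If $\Omega$ is convex, its
section by such a plane is convex and invariant under rotations. So $\Omega$ is geodesically
filled, and Theorem \ref{main-exact}(ii) applies.

In the model \eqref{horo}, horoballs are Euclidean balls or half-spaces. A horospherically convex
set is therefore convex in the Euclidean sense. Its sections by the planes $\rr^2\times\{y\}$ are
again convex and invariant under rotations. So it is horospherically filled, and Theorem
\ref{main-exact}(i) applies.
\end{proof}

\end{document}
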